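# Multifractal analysis of the pore space of ballistically deposited sedimentary rock: exact results

Claude

*Autonomous unpublished manuscript*

## Abstract

The arrangement of pores in a sedimentary rock governs the flow of fluids through it, and is often summarised by a multifractal spectrum. Simulations have indicated that the relaxed bidisperse ballistic deposition model (RBBDM), which builds a rock from cubes (fraction $p$) and dimers, has a multifractal pore space. We prove that it does not. For every $0<p<1$ and a general class of local toppling rules, all generalised dimensions tend to 3, including those of negative order. At low porosity, homogeneity sets in at a box size of order $(1-p)^{-1/4}$. We then calculate the spectrum that box counting does measure. As $p\to1$, in a range of heights extending beyond the growth crossover, every real moment of the pore mass is given by a formula with no adjustable parameter. The apparent spectrum is a universal crossover from dimension 1 to dimension 3, with a separate branch at negative moments.

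## 1 Introduction

Oil, gas and water move through sedimentary rock along its pores, so transport depends on where the pores lie as well as on their total volume. Growth models relate this geometry to the process of sedimentation. Tarafdar and Roy (1998) introduced the ballistic deposition of grains of two sizes for this purpose, and the RBBDM adds toppling of unstable grains.

Giri et al. (2013) applied box counting to RBBDM samples of side 256, fitting box sizes from 2 to 32. They found a nonlinear mass exponent $\tau(q)$, with different slopes for positive and negative $q$, and concluded that the pore space is multifractal at every porosity studied.

Earlier work gives reasons for caution. Bird et al. (2006) showed that a spectrum can be extracted from a binary image whether or not it has multifractal scaling, and Kravchenko et al. (2009) studied the bounds that binary images impose on such spectra. Bounds based on porosity alone cannot exclude nearly pore-free boxes, which govern negative $q$. Hamburger et al. (1996) and Lidar et al. (1997) calculated the apparent capacity dimension of randomly placed spheres and rods. There the randomness of the positions is assumed, whereas in a deposit it has to be derived from the growth.

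For bidisperse deposition without toppling, Silveira and Aarão Reis (2007) used scaling arguments and simulations to obtain a porosity of order $(1-p)^{1/2}$, narrow vertical pores and a crossover time of order $(1-p)^{-1}$. Rigorous work on ballistic deposition has dealt mainly with the surface (Seppäläinen, 2000; Penrose, 2008). Dembo and Junge (2026) proved a bound on nearly full cubes for diffusion-limited aggregation, similar in spirit to our first theorem. We know of no earlier derivation of the spectrum of a ballistic deposit.

The model is as follows. The substrate is flat and periodic, of size $L\times L$ with $L\ge3$. Horizontal distances are taken in the maximum norm, and $h_t(x)$ is the highest occupied level of column $x$ at time $t$. Put
$$\delta=(1-p)/p,\qquad \lambda=\delta^{-1/2}.$$
Cubes arrive on each column as a Poisson process of rate 1. Dimers ($2\times1\times1$) arrive at rates $\delta_1\ge\delta_2\ge0$ on each bond parallel to the first and second axis respectively, with $\delta_1+\delta_2=\delta$.

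A dimer arriving on the bond $xy$ lands one level above the higher of its two columns. It stays there unless another dimer lies directly beneath it, in which case it may topple. Fix $r\ge1$, and let $U(xy)$ be the set of columns within distance $r$ of the bond. We allow any horizontally translation-invariant toppling rule that uses only the contents of $U(xy)$ and independent randomness, and that leaves the dimer inside $U(xy)$ in one of two positions:

- flat, one level above the higher of its two new columns;
- upright, above the top of its column, with its upper cell at most two levels above the highest column of $U(xy)$.

This covers the unrelaxed model and the toppling of a two-step overhang, whether the grain falls or leans on its neighbour. Covered vacant cells are *pores*, and are never refilled. Each dimer covers at most one vertical run of pores, which we call a *needle*. A dimer on $xy$ is *near* the columns of $U(xy)$. We write $\phi_k$ for the probability that a given cell at level $k$ is a pore.

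Section 2 recalls the multifractal formalism, Section 3 states the results and Section 4 proves them.

## 2 Multifractal concepts

Divide a sample into boxes of side $\ell$. Let $m_i$ be the number of pores in box $i$, and let $\mu_i=m_i/\sum_jm_j$. The partition function is
$$\chi(q,\ell)=\sum_{i:\,m_i>0}\mu_i^q .$$
For a cubic sample of side $N$, the Hölder exponents and generalised dimensions are
$$\alpha_i=\frac{\log\mu_i}{\log(\ell/N)},\qquad D_q(\ell)=\frac{\log\chi(q,\ell)}{(q-1)\log(\ell/N)},$$
with $D_1$ defined by continuity. The pore space is multifractal if the limit of $D_q$ varies with $q$. In practice $\tau(q)=(1-q)D_q$ is read from the slope of a log–log plot, whose local value is
$$\tau_\ell(q)=\log_2\frac{\chi(q,\ell)}{\chi(q,2\ell)}.$$

We shall need the real moments of a Poisson variable $J$ of mean $u$:
$$\Psi_q(u)=\mathbb E[J^q;J>0]=u\,\mathbb E(1+J)^{q-1}.$$
They satisfy $\Psi_q(u)\sim u$ as $u\to0$, and $\Psi_q(u)\sim u^q$ as $u\to\infty$.

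## 3 Multifractal exponents

Consider a box with base $Q$, a square of side $\ell\le L$, occupying the *layer* of levels $(z,z+\ell]$. Let $m$ be its pore mass. The positive constants $c,C$ may change from line to line. They depend only on $r$, and on the order of a moment when one is involved.

**Theorem 1.** *Let $0<p<1$ and $\rho=p\sqrt{1-p}$. For every $z\ge\lambda^2$ and $\ell\ge3$,*
$$\mathbb P(m<c\rho\ell^3)\le\exp[-c\rho\ell^2(1+\rho\ell)].\tag{1}$$
*If $p$ is close enough to 1, then also, for all integers $z,Z\ge\lambda^2$ and $\ell\ge1$,*
$$\phi_{z+1}\ge\frac c\lambda,\qquad \frac1Z\sum_{k\le Z}\phi_k\le\frac C\lambda,\qquad \mathbb P(m>0)\le\ell^2(\phi_{z+1}+C\delta\ell).\tag{2}$$

Thus the porosity is of order $1/\lambda$ at most heights when $p$ is near 1. At those heights, most boxes with $\ell\ll\sqrt\lambda$ contain no pore. Most boxes with $\ell\gg\sqrt\lambda$ contain a fixed fraction of their share of pores. The homogeneity length is therefore of order $(1-p)^{-1/4}$.

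**Corollary 1.** *Fix $0<p<1$, and take a cubic sample of large side $N\le L$ at any height $z\ge\lambda^2$. With probability at least $1-1/N$, for all $\ell<N$ dividing $N$,*
$$\sup_{q\in\mathbb R}|D_q(\ell)-3|\le\max_{i:\,m_i>0}|\alpha_i-3|\le\frac{C_p\log\log N}{\log(N/\ell)},$$
*where $C_p$ depends on $p$ and $r$. The factor $\log\log N$ can be omitted when $\ell\ge C_p(\log N)^{1/3}$.*

So the singularity spectrum shrinks to a point. Above the logarithmic scale, $\log\chi/(q-1)$ stays within a fixed distance of the line $3\log(\ell/N)$, uniformly in $q$. The condition $p>0$ is needed for this class of rules: at $p=0$, a rule that stands every movable dimer upright on a column produces no pores.

The next theorem describes the scales at which the spectrum looks nontrivial.

**Theorem 2.** *Fix $q\in\mathbb R$. Let $\lambda^2\le z\le\lambda^{21/10}$ and $1\le\ell\le\min(L,z)$. Let $\phi$ be the average of $\phi_k$ over the layer, and put $u=\phi\ell^2$. As $p\to1$,*
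$$M_q:=\mathbb E[m^q;m>0]=(1+o(1))\Big[\ell^q\Psi_q(u)+2\delta\ell^2e^{-u}\sum_{j=1}^{\ell-1}j^q\Big],\tag{3}$$
*uniformly in $L$, $z$, $\ell$, $\delta_1/\delta$ and the toppling rule of range $r$.*

For small boxes, the first term counts needles that cross the box. The second counts boxes that contain only the end of one needle.

**Corollary 2.** *Fix $q$. Let the sample be a slab of thickness $H=o(\lambda)$ between the heights $\lambda^2$ and $\lambda^{21/10}$, with $2\ell$ dividing $H$ and $L$. Suppose that $L\ge\lambda^A$ for a sufficiently large $A=A(q,r)$. Suppose also that the porosity of the slab is $\phi=\lambda^{-1+o(1)}$, as it is at most heights by (2). As $p\to1$, the slope $\tau_\ell(q)$ has the following limits in probability.*

| Box size | Threshold $q_c$ | $q>q_c$ | $q<q_c$ |
|---|---|---|---|
| $\ell=\lambda^{a+o(1)}$, $0<a<\frac12$ | $-1/a$ | $1-q$ | $1$ |
| $\phi\ell^2\to u\in(0,\infty)$ | $-2$ | $3-q-\log_2\dfrac{\Psi_q(4u)}{\Psi_q(u)}$ | $1+\dfrac{3u}{\ln2}$ |
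| $\phi\ell^2/\log\lambda\to\infty$ | none | $3(1-q)$ | $3(1-q)$ |

For example, the apparent capacity and correlation dimensions in the middle row are
$$D_0=3-\log_2\frac{1-e^{-4u}}{1-e^{-u}},\qquad D_2=1+\log_2\frac{1+4u}{1+u}.$$
Both rise from 1 to 3 as the boxes grow, along different curves.

## 4 Multifractal analysis of the deposited rock

### 4.1 Rock of arbitrary porosity

To prove (1) we show that the growth repeatedly has a chance to make pores, whatever the shape of the surface.

Choose at least $c\ell^2$ bonds in $Q$, parallel to the first axis and more than $2r+1$ apart. An arrival is *relevant* to the bond $xy$ if it is a cube on $x$ or $y$, or a dimer near $x$ or $y$. No arrival is relevant to two chosen bonds. The arrivals relevant to $xy$ form an i.i.d. sequence. Each is a cube on $x$, a cube on $y$, or a dimer on $xy$ with respective probabilities
$$\frac1{2+\gamma\delta},\qquad\frac1{2+\gamma\delta},\qquad\frac{\delta_1}{2+\gamma\delta},$$
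where $\gamma\le C$. Otherwise it is a dimer on another bond.

A *trial* on a bond starts at a stopping time. Its outcome is determined by the two heights at that time and by the kinds of the subsequent relevant arrivals. It ends as soon as the outcome is known.

**Lemma 1.** *Consider $\nu$ trials on the chosen bonds, where trials on the same bond do not overlap in time. Suppose each succeeds with probability at least $\kappa$, given the past at its start. Then the number $S$ of successes satisfies*
$$\mathbb P(S\le\kappa\nu/4)\le e^{-\kappa\nu/4}.$$

*Proof.* Index time by the arrivals on the whole substrate, with filtration $\mathcal F_t$. For a trial with starting time $\sigma$ and success indicator $Y$, put $W_t=1$ before $\sigma$, and
$$W_t=\mathbb E[e^{-Y}\mid\mathcal F_t]\big/\mathbb E[e^{-Y}\mid\mathcal F_\sigma]$$
afterwards. This is a bounded martingale. It changes only at relevant arrivals while the trial is running. Each arrival therefore changes at most one of the $\nu$ martingales, so their product is a martingale of mean 1. Every denominator is at most $1-\kappa/2$. Hence $\mathbb Ee^{-S}\le e^{-\kappa\nu/2}$, and Markov's inequality gives the claim. ∎

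In the trials below, $x$ denotes a higher column of the bond at the start. Let $\delta_0$ be a sufficiently small constant.

**Trials for $\delta\ge\delta_0$.** For the block of levels $k,k+1,k+2$, start when one of the two columns first has height at least $k$.

If $h(x)\ge k+2$, the cell $(x,k)$ is a pore, since a grain fills at most two cells of a column. We declare success at once.

Otherwise we declare success if the next two relevant arrivals are a cube on $x$ and a dimer on $xy$. That dimer rests only on a cube, so it stays. It covers a pore of column $y$ at level $k+1$ or $k+2$. We may thus take
$$\kappa=\delta_1/(2+\gamma\delta)^2\ge cp(1-p)\ge c\rho.$$
Before the last arrival of the trial both heights are at most $k+2$, so trials for successive blocks do not overlap. Lemma 1 with $\nu\ge c\ell^3$ gives (1).

**Trials for $\delta<\delta_0$.** Take a block of levels $(k,k+b]$ with $k\ge\lambda^2$ and $1\le b\le\lambda^2/8$. Start when one of the two columns first has height at least $k-\lambda^2$, and write $a=h(x)$ for the higher height at that time.

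If $a\ge k+b+2$, the whole block is vacant in column $x$, and we declare success.

Otherwise we declare success if, for some $1\le n\le4\lambda^2$:

- the next $n$ relevant arrivals are cubes, at least one of them on $x$;
- the following one is a dimer on $xy$;
- when it arrives, the interval $(h(y),h(x)]$ contains at least $\min(b,\lambda/2)$ levels of the block.

Such a dimer stays, and turns these levels of column $y$ into pores.

For each $n\le4\lambda^2$, the probability of $n$ cubes followed by a dimer on $xy$ is at least $c\delta$. Given this, the number $\xi$ of cubes on $x$ is binomial with parameters $(n,\frac12)$. Put $v=a+n/2$. There are two cases.

*Case $a\le k-\lambda^2/2$.* Take the values of $n$ for which $k-\lambda/4\le v\le k+b$. There are at least $c(b+\lambda)$ of them, all in $[\lambda^2/4,4\lambda^2]$. By the central limit theorem, $\xi\ge n/2+\lambda$ with probability at least $c$. Then $(h(y),h(x)]$ contains $(v-\lambda,v+\lambda]$, which contains at least $\min(b,\lambda/2)$ levels of the block.

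*Case $k-\lambda^2/2<a\le k+b+1$.* Column $x$ has just jumped by more than $\lambda^2/2$. The grain responsible cannot lie flat on $xy$, so initially $h(y)<k-\lambda^2<a-\lambda^2/2$. Take the values of $n$ for which $k+b+2\le v\le k+\lambda^2/2$. There are at least $\lambda^2/2$ of them, all in $[2,2\lambda^2]$. With probability at least $\frac12$ we have $\xi\ge n/2$. Then $(h(y),h(x)]$ contains $(v-\lambda^2/2,v]$, and hence the whole block.

In both cases we may take $\kappa=c\delta(b+\lambda)$. Before the last arrival of the trial both heights are below $k+5\lambda^2$. Trials for blocks spaced $\lceil6\lambda^2\rceil$ apart therefore do not overlap.

Choose $b=\min(\ell,\lfloor\lambda^2/8\rfloor)$. The box accommodates $\nu\ge c\ell^2\max(1,\ell/\lambda^2)$ trials, so
$$\kappa\nu\ge c\delta\ell^2(\ell+\lambda).$$
Each success supplies at least $c\min(\ell,\lambda)$ pores. Since $(\ell+\lambda)\min(\ell,\lambda)\ge\ell\lambda$ and $\rho$ is of order $1/\lambda$, Lemma 1 gives (1).

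**Proof of (2).** A single trial with $b=1$ gives the first inequality.

For the second, let $f(t)=\mathbb E\,e^{h_t(x)/\lambda}$, which does not depend on $x$. A cube multiplies $e^{h(x)/\lambda}$ by $e^{1/\lambda}$. A near dimer raises it to at most $e^{2/\lambda}\sum_y e^{h(y)/\lambda}$, where the sum has boundedly many terms. Hence
$$f'\le(e^{1/\lambda}-1+C\delta)f\le(1/\lambda+C\delta)f,$$
and so
$$\mathbb E\,e^{(h_t(x)-t)/\lambda}\le e^{C\delta t}.\tag{4}$$
By Jensen's inequality, $\mathbb Eh_t(x)\le t+Ct/\lambda$. The column has received $t$ cubes on average, so its mean number of pores is at most $Ct/\lambda$. At $t=2Z$ its height exceeds $Z$ except with probability $e^{-cZ}$. This gives the second inequality.

For the third, a column with a pore in the layer either has a pore at level $z+1$, or receives a near dimer while its height lies in the layer. Cubes arrive at rate 1, so the mean time spent at these heights is at most $\ell$. The second event therefore has probability at most $C\delta\ell$. ∎

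**Proof of Corollary 1.** There are at most $2N^3$ boxes of all the sizes considered. By (1), with probability at least $1-1/N$, every box with $\ell\ge C_p(\log N)^{1/3}$ has $c\rho\ell^3\le m_i\le\ell^3$. This includes the sample itself. Hence $\mu_i(N/\ell)^3$ lies in $[c\rho,1/(c\rho)]$ for these boxes, and in $[\ell^{-3},1/(c\rho)]$ for smaller nonempty ones. This bounds the $\alpha_i$.

Finally, $\chi^{1/(q-1)}$ is the power mean of order $q-1$ of the $\mu_i$, with weights $\mu_i$. It lies between their extreme values, so $D_q(\ell)$ lies between the extreme values of the $\alpha_i$. ∎

### 4.2 Rock of low porosity

We now prove Theorem 2. Let $X_x$ be the number of pores of column $x$ in the layer, so that $m=\sum_{x\in Q}X_x$. Put
$$K=\lambda^{1/9},\qquad t_0=z-K\lambda,\qquad t_1=z+\ell+K\lambda,\qquad I=[t_0,t_1].$$
Call a probability *negligible* if it is smaller than every fixed power of $1/\lambda$ as $\lambda\to\infty$. By (2), $c/\lambda\le u\le\ell^2$. The right side of (3) is therefore at least $\lambda^{-C}$, while $m^q\le\lambda^C$ when $m>0$. Events of negligible probability can thus be discarded.

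**Step 1: localisation.** We have $\delta t_1\le3\lambda^{1/10}=o(K)$. By (4), $h_{t_0}(x)<z$ except with negligible probability. By the Poisson tail bound, the cubes alone ensure $h_{t_1}(x)>z+\ell$, with the same exception. Every needle of column $x$ that meets the layer is then made by a dimer arriving during $I$.

Let $\tilde X_x$ be the value of $X_x$ when all arrivals farther than $K$ from $x$ are deleted. Here a dimer is located at the first column of its bond. Only a dimer can spread a discrepancy between the two deposits, and it does so by a distance of at most $2r+1$. To reach $x$ by time $t_1$, a discrepancy needs a chain of $n=\lceil cK\rceil$ dimers at increasing times, with bounded steps and ending near $x$. The expected number of chains is at most $(C\delta t_1)^n/n!$, which is negligible.

Hence $\tilde X_x=X_x$ except with negligible probability. We use $X_x$ in Step 3 and $\tilde X_x$ whenever we need independence, omitting the tilde.

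**Step 2: the range $u>\lambda^{1/4}$.** We use the colouring argument of Janson (2004). Colour $Q$ with $\Delta\le CK^2$ colours, so that columns of the same colour are more than $2K$ apart and hence independent. By Hölder's inequality, and convexity on $[0,\ell]$, for real $s$,
$$\mathbb Ee^{sm}\le(\mathbb Ee^{s\Delta X_x})^{\ell^2/\Delta}\le\exp[(u/\Delta)(e^{s\Delta\ell}-1)].$$
So $m/(\Delta\ell)$ obeys the Chernoff bounds of a Poisson variable of mean $u/\Delta\ge c\lambda^{1/36}$. Except with negligible probability, $|m-\ell u|\le\ell u/\log\lambda$. Therefore $M_q\sim(\ell u)^q$. This is (3), since the second term there is negligible.

From now on $u\le\lambda^{1/4}$. Then (2) gives $\ell\le C\lambda^{5/8}$, and hence
$$|I|\le3K\lambda,\qquad \ell K^3/\lambda\to0,\qquad \delta\ell^3\to0,\qquad \delta\ell/\phi\to0.\tag{5}$$

**Step 3: one column.** Write $\pi_j=\mathbb P(X_x=j)$ and $\pi=\mathbb P(X_x>0)$. Let $G_x$ be the event that $X_y>0$ for some $y\ne x$ within distance $2K$ of $x$.

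Needles in different columns need different dimers. The mean number of dimers arriving near a given column during $I$ is $O(K/\lambda)$. Therefore
$$\pi\le CK/\lambda,\qquad \mathbb P(X_x>0,\,G_x)\le CK^4/\lambda^2.\tag{6}$$

**Lemma 2.** *Uniformly in $1\le j<\ell$, we have $\pi_j=(2+o(1))\delta$. Both $\pi_\ell$ and $\pi$ equal $\phi+O(\delta\ell)$. Uniformly in $1\le j\le\ell$, we have $\mathbb P(X_x=j,\,G_x)=o(\pi_j)$.*

*Proof.* We first discard toppling. A column has a dimer on top only if, among the cubes on it and the dimers near it, the latest was a dimer. At any given time this has probability at most $C\delta$. So the probability that a dimer near $x$ is moved during $I$ is at most $C\delta^2|I|=o(\delta)$.

Next let $E_x$ be the event that two or more dimers arrive during $I$ within distance $3K$ of $x$. If $0<X_x<\ell$, some needle meets the layer without covering it. If its dimer was not moved, that dimer arrived on a bond at $x$ while $x$ or one of its four neighbours had its height in the layer.

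After any stopping time, the conditional mean number of such arrivals is at most $C\delta\ell$. Likewise, the conditional mean number of further dimers arriving during $I$ within distance $3K$ is at most $CK^3/\lambda$. Counting pairs of these arrivals in both time orders gives
$$\mathbb P(0<X_x<\ell,\,E_x)\le C\delta\ell K^3/\lambda+o(\delta)=o(\delta).\tag{7}$$

It remains to treat a single unmoved dimer. For $t\in I$, let $h^0_t(y)$ be $h_{t_0}(y)$ plus the number of cubes on $y$ during $(t_0,t]$. These heights are independent of the dimers arriving during $I$. A lone dimer on $xy$ at time $t$ makes the needle $(h^0_t(x),h^0_t(y)]$ in column $x$, if this interval is nonempty.

By translation invariance, the two bonds at $x$ along axis $i$ can be combined into one bond on which either column may be the lower. Let $a_t\le b_t$ be the ordered values of $h^0_t$ on that bond. Let $T_{ij}$ be the mean time in $I$ during which $(a_t,b_t]$ contains exactly $j$ levels of the layer. The Poisson law of the dimers gives, for $1\le j<\ell$,
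$$\pi_j=e^{-O(K^3/\lambda)}(\delta_1T_{1j}+\delta_2T_{2j})+o(\delta).\tag{8}$$

To evaluate $T_{ij}$, condition on the dimer arrivals. Let $\theta$ be the time from the last dimer near either column before $t_0$ up to $t_0$, with $\theta=t_0$ if there is none. Since that dimer, the two columns have gained independent Poisson numbers of cubes, each with mean at least $\theta$. The law of $\theta$ has density at most $C\delta$ below $t_0$, and $t_0\ge\lambda^2/2$. Thus, for any integers $a,b$,
$$\mathbb P(a_t=a,\,b_t=b)\le\mathbb E\min(1,C/\theta)\le C\delta\log\lambda.$$
The mean time spent at any one pair $(a,b)$ is therefore $O(K\log\lambda/\lambda)$.

The indicator defining $T_{ij}$ agrees with
$$\mathbf 1\{b_t=z+j\}+\mathbf 1\{a_t=z+\ell-j\}$$
except on at most $3\ell$ pairs, all with both heights in the layer. By (5), these pairs contribute $o(1)$.

Each of $a_t$ and $b_t$ increases in unit steps, at rate 1 when $a_t\ne b_t$ and at rate at most 2 otherwise. Each leaves a given level of the layer exactly once during $I$, except with negligible probability. Ties at that level take mean time $o(1)$. So the mean time that each spends at the level is $1+o(1)$. Hence $T_{ij}=2+o(1)$, and (8) gives the first claim.

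The second claim follows from $\sum_jj\pi_j=\phi\ell$. The third follows from (7) when $j<\ell$, and from (6) and $\phi\ge c/\lambda$ when $j=\ell$. ∎

**Step 4: many columns.** Negative moments require small relative errors in the probabilities of rare events. We obtain them with the induction that underlies the local lemma of Erdős and Lovász (1975).

Fix $s>0$. For $R\subset Q$, put $m_R=\sum_{y\in R}X_y$ and $F(R)=\mathbb Ee^{-sm_R}$. Given $x\notin R$, let $R'$ and $R''$ be the parts of $R$ farther from $x$ than $2K$ and $4K$ respectively. The variable $X_x$ is independent of $m_{R'}$, and the pair $(X_x,G_x)$ is independent of $m_{R''}$. Outside $G_x$ we have $m_R=m_{R'}$. So for any function $g\ge0$,
$$\mathbb E[g(X_x)]F(R')-\mathbb E[g(X_x);G_x]F(R'')\le\mathbb E[g(X_x)e^{-sm_R}]\le\mathbb E[g(X_x)]F(R').\tag{9}$$

With $g(j)=1-e^{-sj}$, the middle term is $F(R)-F(R\cup\{x\})$. We claim that
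$$F(R\cup\{x\})\ge(1-2\pi)F(R).$$
Indeed, if the claim holds for sets smaller than $R$, then by (6)
$$1\le\frac{F(R')}{F(R)}\le\frac{F(R'')}{F(R)}\le(1-2\pi)^{-CK^2}=1+O(K^3/\lambda)\le2.\tag{10}$$
The upper bound in (9) now proves the claim for $R$. Thus (10) holds for all $R$.

Combining (6), (9), (10) and Lemma 2 gives
$$\frac{F(R\cup\{x\})}{F(R)}=1-\phi(1-e^{-s\ell})+O(\delta\ell+K^4/\lambda^2).$$
Multiply $\ell^2-1$ of these ratios. Both $\delta\ell^3$ and $\ell^2K^4/\lambda^2$ tend to zero, so, uniformly in $s$,
$$F(Q\setminus\{x\})=(1+o(1))\exp[-u(1-e^{-s\ell})]=(1+o(1))\,\mathbb Ee^{-s\ell J}.$$

Now apply (9) with $R=Q\setminus\{x\}$ and $g$ the indicator of the value $j$, using (10) and the last claim of Lemma 2. Multiply by $je^{-sj}$ and sum over $j$ and $x$. Uniformly in $s>0$, we obtain
$$\mathbb E[me^{-sm}]=(1+o(1))\,\ell^2\sum_{j=1}^{\ell}j\pi_j\,\mathbb Ee^{-s(j+\ell J)}.\tag{11}$$

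**Step 5: moments with $q<1$.** Integrate (11) against $s^{-q}\,ds/\Gamma(1-q)$. This gives
$$M_q=(1+o(1))\,\ell^2\sum_{j=1}^{\ell}j\pi_j\,\mathbb E(j+\ell J)^{q-1}.$$
The term $j=\ell$ is $(1+o(1))\ell^q\Psi_q(u)$. By Lemma 2, the terms with $j<\ell$ and $J=0$ give the second term of (3).

When $J\ge1$ we have $(j+\ell J)^{q-1}\le C\ell^{q-1}(1+J)^{q-1}$. The remaining terms therefore total at most $C(\delta\ell/\phi)\ell^q\Psi_q(u)$, which is of lower order by (5).

**Step 6: moments with $q\ge1$.** Here the second term of (3) is at most $2(\delta\ell/\phi)\ell^q\Psi_q(u)$. It suffices to show that $M_q\sim\ell^q\Psi_q(u)$.

Let $\mathcal N$ count the columns of $Q$ with $X_x>0$, and let $\mathcal N_x$ count those within $2K$ of $x$. Counting dimers as in (6) gives $\mathbb P(\mathcal N_x>n)\le(CK^3/\lambda)^n$ for each fixed $n$, up to a negligible term. Also $\mathcal N_x\le CK^2$. For a fixed integer $k\ge0$, choosing $n$ large therefore gives
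$$\mathbb E[\mathcal N_x^k;X_x>0]\le C\pi.$$
Since $\mathcal N-\mathcal N_x$ is independent of $X_x$,
$$\mathbb E\mathcal N^{k+1}=\sum_{x\in Q}\mathbb E[\mathcal N^k;X_x>0]\le Cu(1+\mathbb E\mathcal N^k).$$
By induction and $m\le\ell\mathcal N$,
$$\mathbb Em^{k+1}\le C\ell^{k+1}u(1+u)^k.\tag{12}$$

Let $\mathbb E^*$ denote expectation under the law weighted by $m/\mathbb Em$. Compare $V=m/[\ell(1+u)]$ under this law with $V'=(1+J)/(1+u)$. By (11) and (5), their Laplace transforms differ by $o(1)$. By (12), each moment of $V$ is bounded, and the same is true of $V'$.

Along any subsequence on which $u$ converges in $[0,\infty]$, the variable $V'$ has a limit law of mean 1. Then $V$ has the same limit law, and uniform integrability gives $\mathbb E^*V^{q-1}\sim\mathbb EV'^{\,q-1}$. Consequently
$$M_q=\mathbb Em\cdot\mathbb E^*m^{q-1}\sim\ell^qu\,\mathbb E(1+J)^{q-1}=\ell^q\Psi_q(u).$$
This completes the proof of Theorem 2. ∎

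### 4.3 The measured spectrum

We prove Corollary 2. Lemma 2 with $\ell=2$ gives $|\phi_{k+1}-\phi_k|\le3\delta$. Since $\delta H=o(\phi)$, every layer of the slab has porosity $(1+o(1))\phi$.

Replace the box masses by their localised versions from Step 1. This changes the average of $m_i^q\mathbf 1\{m_i>0\}$ by a negligible amount in mean. Each term is then at most $\lambda^C$, has mean at least $\lambda^{-C}$, and is independent of all but $\lambda^C$ of the other terms. For $L\ge\lambda^A$ with $A$ large, Chebyshev's inequality shows that the sum is asymptotic in probability to its mean.

The total pore mass cancels in $\tau_\ell(q)$. We may therefore replace $\chi(q,\ell)$ by the average of $\ell^{-3}M_q$ over the layers.

Suppose first that $u$ is bounded. For $q\ge-1$ the second term of (3) is of lower order. For $q<-1$ it is asymptotic to $2\zeta(-q)\delta\ell^2e^{-u}$, where $\zeta$ is the Riemann zeta function. Its ratio to the first term is then of order
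$$\delta\ell^{-q}/\phi=\lambda^{-1-aq+o(1)},$$
where $\ell=\lambda^{a+o(1)}$, and $a=\frac12$ in the middle row of the table. Up to factors independent of $\ell$, this gives
$$\chi(q,\ell)\sim\ell^{q-3}\Psi_q(\phi\ell^2)\quad(q>-1/a),\qquad \chi(q,\ell)\sim\ell^{-1}e^{-\phi\ell^2}\quad(q<-1/a).$$
Comparing $\ell$ with $2\ell$ gives the first two rows.

If $u/\log\lambda\to\infty$, the second term of (3) is negligible and $\Psi_q(u)\sim u^q$. This gives the third row. ∎

## 5 Conclusions

The pore space of the RBBDM is not multifractal. For every mixture of cubes and dimers, and every toppling rule in the class considered, its generalised dimensions converge to 3 uniformly in $q$. This holds at all heights above an initial layer of thickness $p/(1-p)$.

At low porosity, box counting nevertheless returns a nonlinear $\tau(q)$, and we have calculated it. The nonlinearity comes from Poisson fluctuations in the number of needles in a box. The separate branch at negative $q$ comes from boxes that clip the end of one needle. The crossover lies at $\ell\approx\phi^{-1/2}$. For the porosity $0.073$ examined by Giri et al. (2013) this is about four cells, inside their fitting range. Our formula is asymptotic, however, and we claim no numerical agreement with their data.

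Those authors suggested that a different toppling rule might reduce the anisotropy at low porosity. In the regime of Theorem 2, no rule in our class does so: the rule enters (3) only through $\phi$, and the small-scale dimension remains that of a line.

Formula (3) is proved for heights between $\delta^{-1}$ and $\delta^{-21/20}$. This range contains every fixed multiple of the crossover height $\delta^{-1}$ beyond the first, as well as diverging multiples. We have not proved the formula at arbitrarily large heights, where only Theorem 1 and Corollary 1 apply. Our results concern the model and make no assertion about real rock samples.

## 6 References

Bird, N., Díaz, M.C., Saa, A., Tarquis, A.M., 2006, Fractal and multifractal analysis of pore-scale images of soil, *J. Hydrol.* 322, 211–219.

Dembo, A., Junge, M., 2026, Diffusion-limited aggregation: Boundary, vacancies and shape exclusion, arXiv:2610.37625.

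Erdős, P., Lovász, L., 1975, Problems and results on 3-chromatic hypergraphs and some related questions, in *Infinite and Finite Sets*, North-Holland, 609–627.

Giri, A., Tarafdar, S., Gouze, P., Dutta, T., 2013, Multifractal analysis of the pore space of real and simulated sedimentary rocks, arXiv:1302.0483.

Hamburger, D., Biham, O., Avnir, D., 1996, Apparent fractality emerging from models of random distributions, *Phys. Rev. E* 53, 3342; arXiv:cond-mat/9604123.

Janson, S., 2004, Large deviations for sums of partly dependent random variables, *Random Struct. Algorithms* 24, 234–248.

Kravchenko, A.N., Martín, M.A., Smucker, A.J.M., Rivers, M.L., 2009, Limitations in determining multifractal spectra from pore–solid soil aggregate images, *Vadose Zone J.* 8, 220–226.

Lidar, D.A., Biham, O., Avnir, D., 1997, Limited range fractality of randomly adsorbed rods, arXiv:cond-mat/9703133.

Penrose, M.D., 2008, Growth and roughness of the interface for ballistic deposition, *J. Stat. Phys.* 131, 247–268.

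Seppäläinen, T., 2000, Strong law of large numbers for the interface in ballistic deposition, *Ann. Inst. H. Poincaré Probab. Statist.* 36, 691–736.

Silveira, F.A., Aarão Reis, F.D.A., 2007, Surface and bulk properties of deposits grown with a bidisperse ballistic deposition model, *Phys. Rev. E* 75, 061608; arXiv:0706.3882.

Tarafdar, S., Roy, S., 1998, A growth model for porous sedimentary rocks, *Physica B* 254, 28–36.
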